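# Random features are nearly sufficient for analytic dynamic models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dynamic model that can only be simulated is usually fitted through summary statistics, and summaries discard information. Wieck-Sosa and Shalizi showed that $2p+1$ random Fourier features identify a $p$-dimensional parameter, but not how much information they lose. We show that the loss is at most a constant factor in the sample size. For analytic models with a smooth likelihood, the Hellinger distance between laws of the entire series is determined, up to constants, by $2p+1$ expected features. The model need not be Markov or identifiable, and its Fisher information may be singular. Consequently, a single matching estimator is locally minimax up to that factor, for every functional and at every parameter. With more features the loss vanishes: under a mixing condition, a fixed finite number of random features is sufficient up to any prescribed total variation error, simultaneously for all sample sizes. Examples include hidden Markov models with redundant states, ARMA models with cancelling roots, and overfitted mixtures.

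## 1 Introduction

When a scientific model is a program that generates data, its likelihood is rarely available. Such a model is fitted by reducing the observed and simulated series to a few summary statistics and comparing those. The reduction makes fitting possible, but without the likelihood it is hard to tell what it costs.

Wieck-Sosa and Shalizi (2026a,b) proposed drawing the summaries at random. They proved that the expectations of $2p+1$ random Fourier features identify an analytic model with $p$ parameters, and that matching them gives consistent estimates. The note that began this programme hoped for more, namely "near efficiency" with the same $2p+1$ features (Shalizi, 2021).

Identification does not even guarantee the right rate. For the mixture $\frac12N(\theta,1)+\frac12N(-\theta,1)$ with $\theta\ge0$, the best rate at $\theta=0$ is $n^{-1/4}$. The fourth cumulant identifies $\theta$, but matching it gives only $n^{-1/8}$. Degenerate points of this kind appear whenever a component vanishes, two latent states merge, or two mechanisms offset each other. A user of a simulator seldom knows where they are. There is also a second difficulty: a feature sees a few consecutive observations, whereas the likelihood of a latent-state model depends on the whole past.

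We show that random features overcome both difficulties. Let $P_{\theta,n}$ be the law of a series of length $n$, let $H$ be the Hellinger distance, and let $\Phi(\theta)$ be the expectations of $2p+1$ random features with enough lags. With probability one,
$$H^2(P_{\theta,n},P_{\theta',n})\asymp\min\{1,\;n\|\Phi(\theta)-\Phi(\theta')\|^2\},\tag{1}$$
uniformly over pairs of parameters and over sample sizes (Theorem 1). It follows that any procedure using a small fixed fraction of the data, likelihood-based or not, can be imitated from these $2p+1$ averages (Theorem 2).

We then remove the constant factor. For every $\epsilon>0$, some fixed number of random features allows the entire series to be regenerated to within total variation $\epsilon$, at every parameter and every sample size (Theorem 3). The posterior given those features is close to the full posterior for every prior.

The proofs rest on one observation. After a change of variables on pairs of parameters, the differences between all finite-dimensional distributions share a single monomial factor. The log-likelihood ratio of a series of any length is divisible by this monomial, and $2p+1$ random features almost surely recover its size. The degeneracies of the model therefore cancel from the two sides of (1), and never have to be computed.

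### 1.1 Related work

Random Fourier features are due to Rahimi and Recht (2007). Wieck-Sosa and Shalizi (2026c) prove consistency of the posterior given $2p+1$ of them, without rates. Bansal et al. (2026) bound the number of bits that a summary must carry. Our summaries have bounded dimension but growing precision.

For regular identifiable models, efficiency can be approached by matching a growing set of moments (Feuerverger and McDunnough, 1981; Gallant and Long, 1997; Carrasco et al., 2007; Nickl and Pötscher, 2010). For singular models, optimal rates have been obtained one family at a time, for example for mixtures (Heinrich and Kahn, 2018; Wu and Yang, 2020), weak-signal latent models (Balanov et al., 2026), and hidden Markov models (Abraham et al., 2023; Pham et al., 2026).

The closest precursor of (1) is due to Abraham et al. (2023). For two hidden states and a finite alphabet, near the independent case, they bound the Kullback–Leibler rate by the squared distance between laws of three consecutive observations. Our comparison allows any number of states and needs no closeness to independence. Theirs has an explicit window and allows small transition probabilities, which ours does not.

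The count $2p+1$ comes from the dimension arguments of Sontag (2002) and Amir et al. (2023). See Alberti et al. (2026) and Cârstea (2026) for uniqueness and Hölder stability in analytic inverse problems. Generic projections are known to be bi-Lipschitz on semialgebraic sets (Birbrair et al., 2021), and larger sketches preserve kernel distances (Gribonval et al., 2021). These results do not concern the likelihood.

We borrow three further ideas. Dividing a log-likelihood ratio by a monomial after resolving singularities is the device of Watanabe (2009), which we apply to pairs of parameters and to all sample sizes at once. Measuring difficulty by a modulus of continuity follows Donoho and Liu (1991). Localizing with a discretized pilot statistic follows Le Cam (1986).

## 2 Methods

### 2.1 Notation and setting

Let $O\subset\mathbb R^p$ be open and connected, and let $\Theta\subset O$ be compact. Each $\theta\in O$ determines a strictly stationary $\mathbb R^d$-valued process $(X_t)_{t\in\mathbb Z}$, and $P_{\theta,n}$ is the law of $X_{1:n}=(X_1,\dots,X_n)$. We observe $X_{1:n}$ under an unknown $\theta\in\Theta$. Section 3.3 treats a nonstationary setting.

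We do not assume identifiability. A constraint such as $a\in[0,1]$ can therefore be handled by writing $a=\sin^2\eta$ with $\eta$ unconstrained.

*Notation.* Write $\|Y\|_{q,\theta}=(\mathbb E_\theta\|Y\|^q)^{1/q}$. Total variation and Kullback–Leibler divergence are denoted by TV and KL, and $H^2(P,Q)=\frac12\int(\sqrt{dP}-\sqrt{dQ})^2$, so that $\mathrm{TV}\le\sqrt2H$. For a multi-index $\beta$, the symbol $\partial^\beta$ denotes a derivative in $\theta$. Constants may depend on the model and on the features drawn, but never on sample sizes or parameter values.

### 2.2 Random Fourier features

A feature with $m$ lags is a function
$$\varphi(x)=\cos(\omega\cdot x+\alpha),\qquad x\in\mathbb R^{(m+1)d},$$
with independent $\omega\sim N(0,I)$ and $\alpha\sim U(-\pi,\pi)$. Draw $k$ features independently, the $i$-th with $m_i$ lags, and put
$$F_{n,i}=\frac1{n-m_i}\sum_{t=m_i+1}^n\varphi_i(X_{t-m_i:t}),\qquad \Phi_i(\theta)=\mathbb E_\theta\,\varphi_i(X_{1:m_i+1}).$$
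Set $F_{n,i}=0$ if $n\le m_i$. We call $F_n\in\mathbb R^k$ the *sketch*, and write
$$\Delta(\theta,\theta')=\|\Phi(\theta)-\Phi(\theta')\|.$$

### 2.3 Estimator

Let $\hat\Phi_n$ be an approximation to $\Phi$, computed from simulations independent of the data, such that
$$\mathbb E\sup_{\theta\in\Theta}\|\hat\Phi_n(\theta)-\Phi(\theta)\|^2\le C/n.\tag{2}$$
Lemma 6 constructs one from polylogarithmically many simulated series of length $n$. The estimator is any $\Theta$-valued random variable satisfying
$$\|F_n-\hat\Phi_n(\hat\theta_n)\|\le\inf_{\theta\in\Theta}\|F_n-\hat\Phi_n(\theta)\|+n^{-1/2}.\tag{3}$$
This is the time-average estimator of Wieck-Sosa and Shalizi (2026a), with the simulation and optimization errors made quantitative.

## 3 Theory

All proofs are in the Supplementary Material.

### 3.1 Results for $2p+1$ features

Let $\psi_{\theta,m}$ be the characteristic function of $X_{1:m+1}$.

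**Assumption 1.** *For every $m\ge0$, the real and imaginary parts of $(\theta,\omega)\mapsto\psi_{\theta,m}(\omega)$ are real analytic on $O\times\mathbb R^{(m+1)d}$.*

This is the analyticity condition of Wieck-Sosa and Shalizi (2026a), imposed for every number of lags. The next condition limits what the full data can reveal. The likelihood that appears in it is never evaluated.

**Assumption 2.** *For some $\sigma$-finite measure $\nu$, each $P_{\theta,n}$ has a density $f_{\theta,n}(x)>0$ with respect to $\nu^n$ that is infinitely differentiable in $\theta$ for every $x$. Put $f_{\theta,0}=1$ and $\ell_t(\theta)=\log f_{\theta,t}(X_{1:t})-\log f_{\theta,t-1}(X_{1:t-1})$. For every compact $K\subset O$, every $\beta$ (including $0$) and every $q<\infty$,*
$$\sup_{t\ge1}\ \sup_{\theta,\theta'\in K}\|\partial^\beta\ell_t(\theta)\|_{q,\theta'}<\infty .$$

Some condition of this type is needed, since (1) fails for the uniform distribution on $(0,\theta)$. We place no lower bound on the Fisher information.

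**Assumption 3.** *For every feature and every compact $K\subset O$, the variance of its time-average is $O(1/n)$, uniformly over $\theta\in K$.*

Under Assumption 3, any finite sketch satisfies, for some $V<\infty$,
$$\mathbb E_\theta\|F_n-\Phi(\theta)\|^2\le V/n,\qquad n\ge1,\ \theta\in K.\tag{4}$$

**Theorem 1.** *Suppose Assumptions 1 and 2 hold. There is a finite $m^*$, depending only on the model and $\Theta$, with the following property. Draw $k\ge2p+1$ features with $m\ge m^*$ lags. With probability one, there is $C<\infty$ such that*
$$H^2(P_{\theta,n},P_{\theta',n})\le Cn\,\Delta(\theta,\theta')^2\qquad\text{for all } n\ge1 \text{ and }\theta,\theta'\in\Theta.\tag{5}$$
*If Assumption 3 also holds, then $H^2(P_{\theta,n},P_{\theta',n})\ge C^{-1}\min\{1,n\Delta(\theta,\theta')^2\}$ for all $n>m$. If the model is Markov of order $m_0$, one may take $m^*=m_0$.*

To state the consequences for estimation, let $\varrho$ be any continuous pseudometric on $\Theta$. For example, take $\varrho(\theta,\theta')=\|\tau(\theta)-\tau(\theta')\|$ for a functional $\tau$. Define
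$$w_N(\theta)=\sup\{\varrho(\theta,\theta'):\theta'\in\Theta,\ \mathrm{TV}(P_{\theta,N},P_{\theta',N})\le1/3\}.$$
This is the two-point limit on accuracy from $N$ observations. If $\epsilon<w_N(\theta)/2$, there is a $\theta'$ such that every estimator errs by more than $\epsilon$, with probability at least $1/3$, at $\theta$ or at $\theta'$.

**Theorem 2.** *Suppose Assumptions 1–3 hold, and draw $k\ge2p+1$ features with $m\ge m^*$ lags. With probability one, there is $C<\infty$ such that the following hold for all $n,N\ge1$ and $\theta\in\Theta$.*

*(a) $\mathbb E_\theta H^2(P_{\hat\theta_n,N},P_{\theta,N})\le CN/n$.*

*(b) The law of a series of length $N$ simulated at $\hat\theta_n$ is within total variation $\sqrt{CN/n}$ of $P_{\theta,N}$.*

*(c) For every $\varrho$, we have $\mathbb P_\theta\{\varrho(\hat\theta_n,\theta)>w_N(\theta)\}\le CN/n$.*

By (b), any test, estimator or confidence set based on $N$ full observations can be run on a series generated from the sketch. For losses in $[0,1]$, its risk changes by at most $\sqrt{CN/n}$, at every parameter. By (c), the single estimator $\hat\theta_n$ meets the two-point limit for all functionals at once, with $N$ a fixed fraction of $n$. Since the bounds are uniform, they also cover parameters that drift towards a singularity.

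**Corollary 1.** *In the setting of Theorem 2, let $\Theta$ be connected and semialgebraic. Suppose $\varrho$ is subanalytic, is not identically zero, and vanishes on pairs of parameters with the same process law. Then the minimax rate in probability for $\varrho$ is exactly $n^{-\gamma}$ for some rational $\gamma>0$, and $\hat\theta_n$ attains it.*

### 3.2 Results for more features

Write $f_\theta(\cdot\mid\cdot)$ for conditional densities, defined as ratios of the $f_{\theta,n}$. The effect of the $j$-th lag on prediction is
$$D_j(\theta)=\log f_\theta(X_0\mid X_{-j:-1})-\log f_\theta(X_0\mid X_{-j+1:-1}),\qquad j\ge1.$$
Put $D_0(\theta)=\log f_{\theta,1}(X_0)$.

**Assumption 4.** *For every compact $K\subset O$ there are $C<\infty$ and $\rho\in(0,1)$ such that, for all $\theta,\theta'\in K$ and $j\ge1$:*

*(a) the maximal correlation under $\theta$ between $(X_t)_{t\le0}$ and $(X_t)_{t\ge j}$ is at most $C\rho^j$;*

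*(b) $\|D_j(\theta)\|_{2,\theta'}\le C\rho^j$.*

Part (a) implies Assumption 3. The proof of Theorem 1 also shows that, under (b), the bound (5) holds with KL in place of $H^2$.

In the next result the lags are random too, so the features are drawn without any reference to the model.

**Theorem 3.** *Suppose Assumptions 1, 2 and 4 hold. Draw $m_1,m_2,\dots$ independently from any distribution that gives positive mass to every nonnegative integer. Draw the $i$-th feature with $m_i$ lags, and let $F_n^{(k)}$ be the sketch made of the first $k$ features. With probability one, there are numbers $\delta_k\to0$ such that the following hold for all $k$ and all $n\ge1$.*

*(a) There is a randomized map, not depending on $\theta$, that turns $F_n^{(k)}$ into a series whose law is within total variation $\delta_k$ of $P_{\theta,n}$, for every $\theta\in\Theta$.*

*(b) For every prior $\Pi$ on $\Theta$, with expectation under the prior predictive law,*
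$$\mathbb E\,\mathrm{TV}\big(\Pi(\cdot\mid F_n^{(k)}),\,\Pi(\cdot\mid X_{1:n})\big)\le2\delta_k .$$

Thus the Le Cam distance between the sketch and the data is at most $\delta_k$, at the same sample size. For smooth models of independent data, exact sufficiency in fixed dimension is essentially confined to exponential families. Theorem 3 shows that approximate sufficiency in fixed dimension is far more common. Part (b) applies to the posterior targeted by approximate Bayesian computation and by neural posterior estimation on the sketch.

Random lags avoid the unknown $m^*$. It can also be avoided with exactly $2p+1$ summaries.

**Proposition 1.** *Suppose Assumptions 1, 2 and 4(a) hold. For $i\le2p+1$, let $F_{n,i}=\sum_{m\ge0}2^{-m}F_n^{[i,m]}$, where the $F_n^{[i,m]}$ are time-averages of independent features with $m$ lags. Let $\Phi_i$ be the same weighted sum of expectations. With probability one, (5) holds, and Theorem 2 holds for any $\hat\Phi_n$ satisfying (2).*

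### 3.3 Results for nonstationary models

Now let the observations be independent, with $X_t\sim Q_{\theta,t/n}$ and $P_{\theta,n}=\bigotimes_{t\le n}Q_{\theta,t/n}$. This includes differential equations observed with independent noise. We treat rescaled time as one more coordinate, and use
$$F_{n,i}=\frac1n\sum_{t=1}^n\varphi_i(t/n,X_t),\qquad\Phi_i(\theta)=\int_0^1\!\!\int\varphi_i(v,x)\,Q_{\theta,v}(dx)\,dv,$$
where $\varphi_i$ is a random Fourier feature on $\mathbb R^{1+d}$.

**Assumption 5.** *The characteristic function of $Q_{\theta,v}$ extends to a function of $(\theta,v,\omega)$ that is real analytic on a neighbourhood of $O\times[0,1]\times\mathbb R^d$. The families $(Q_{\theta,v})_{\theta\in O}$ satisfy Assumption 2 for a single observation, uniformly in $v\in[0,1]$.*

**Theorem 4.** *Under Assumption 5, with $k\ge2p+1$ features, (5) and the conclusions of Theorem 2 hold with probability one.*

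In particular, these models need no rolling window.

## 4 Examples

**Hidden Markov models.** Let a stationary hidden chain live on a probability space $(\mathcal Z,\zeta)$, with transition density $q_\theta(z,z')$. Suppose $\theta\mapsto\log q_\theta$ is analytic as a map into the bounded measurable functions. Given the chain, the observations are independent, and are Gaussian, Poisson or supported on a fixed finite set. The Gaussian means, covariances and inverse covariances, the Poisson log-means, or the log-probabilities are analytic in the same sense. This includes finite-state models with positive transition matrices and any number of redundant states.

**Gaussian time series.** Let the process be stationary and Gaussian, with analytic mean and positive definite spectral density. Suppose that, near each parameter, the autocovariances extend holomorphically to a common complex neighbourhood on which they decay exponentially, uniformly. This includes stationary invertible ARMA models, whose roots may cancel. It also includes stable linear state-space models with nondegenerate observation noise.

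**Proposition 2.** *Both classes satisfy Assumptions 1–4.*

**Overfitted mixtures.** Take independent observations from $\sum_j a_jN(\mu_j,I_d)$, where the weights $a_j$ are the squared coordinates of a unit vector parametrized by angles. Weights may vanish and means may coincide. On compact parameter sets, the derivatives of the log-density are bounded by $e^{C(1+\|x\|)}$, so Assumptions 1–4 hold with $m^*=0$. Hence $\hat\theta_n$ attains the minimax rate for the Wasserstein distance between mixing measures, with no procedure specific to mixtures.

**SIR model.** In the epidemic example of Wieck-Sosa and Shalizi (2026a), the solution of the differential equation is analytic in time and in the two rates. The counts are binomial, with success probability in $[0.01,0.95]$. Theorem 4 applies with five features.

**Two limitations.** First, the constant factor cannot be removed for fixed $k$. In the model $N(\theta,1)$ the score is unbounded, so it is not a linear combination of finitely many features, and matching is not exactly efficient.

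Second, analyticity cannot be weakened to infinite differentiability. Let $0\le\chi\le1$ be smooth and supported in $[-1,1]$, with $\chi(0)=1$. Take independent observations with density
$$1+\sum_{j\ge1}e^{-j}\chi\big(10j^2(\theta-1/j)\big)\cos(2\pi jx),\qquad x\in[0,1].$$
The bumps have disjoint supports, and Assumptions 2–4 hold. Here $H(P_{1/j,1},P_{0,1})\asymp e^{-j}$. By the Riemann–Lebesgue lemma, $\Delta(1/j,0)=o(e^{-j})$ for every finite set of bounded features. So (5) fails on $\Theta=[0,1]$ for all $k$ and $m$.

## 5 Conclusion

For the models considered here, $2p+1$ random features retain a fixed fraction of the information in the data, at singular and regular parameters alike. A larger fixed number retains almost all of it. Hand-crafted or learned summaries can therefore improve on random ones in constants, but not in rates.

We have not bounded these constants. They depend on the model and on the draw, and the proofs give no effective estimate of $C$, $m^*$ or $\delta_k$. Deterministic chaos and unknown change-point times are outside our assumptions. Effective bounds for particular model classes are the natural next step.

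---

# Supplementary Material

## A Proofs

### A.1 Preliminaries

We use two results from analytic geometry.

**Theorem A** (Frisch, 1967, Théorème I.9). *If $Z\subset\mathbb R^l$ is compact and semianalytic, the ring of germs along $Z$ of real analytic functions is Noetherian.*

**Theorem B** (Hironaka, 1964; Bierstone and Milman, 1988, Corollary 4.9). *Let $A$ be real analytic on an open set $U\subset\mathbb R^l$, and not identically zero on any component. There are an $l$-dimensional real analytic manifold and a proper surjective analytic map $\pi$ from it to $U$ with the following property. In suitable coordinates centred at any point, $A\circ\pi$ is a monomial times a nowhere vanishing analytic function.*

Let $B=(-2,2)^{2p}$ and $\kappa\in\mathbb N_0^{2p}$, and write $u^\kappa=\prod_i u_i^{\kappa_i}$. Call $h\in C^\infty(B)$ *divisible* if $\partial_{u_i}^l h=0$ on $\{u_i=0\}$ whenever $l<\kappa_i$. By Leibniz's rule, a smooth multiple of a divisible function is divisible.

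**Lemma 1.** *If $h\in C^\infty(B)$ and $|h|\le C|u^\kappa|$ locally, then $h$ is divisible. If $h$ is divisible, then $h=u^\kappa\tilde h$, where*
$$\tilde h(u)=\frac1{\kappa!}\int(\partial_u^\kappa h)(t_1u_1,\dots,t_{2p}u_{2p})\,\lambda(dt)\tag{S1}$$
*and $\lambda$ is a probability measure on $[0,1]^{2p}$ depending only on $\kappa$.*

*Proof.* For the first claim, restrict $h$ to lines parallel to the $i$-th axis. For the second, apply Taylor's formula with integral remainder in each variable in turn. Differentiating in one variable preserves the vanishing conditions in the others. The $i$-th factor of $\lambda$ has density $\kappa_i(1-t)^{\kappa_i-1}$, or is a point mass at $1$ if $\kappa_i=0$. ∎

The next lemma is the dimension count of Sontag (2002) and Amir et al. (2023), in the form we need.

**Lemma 2.** *Let $k>2p$ and $h_1,\dots,h_k\in C^\infty(B\times\mathbb R^l)$. Suppose each $h_i(u,\cdot)$ is real analytic and not identically zero, for every $u$. Then, for almost every $(\vartheta_1,\dots,\vartheta_k)$, no $u\in B$ satisfies $h_i(u,\vartheta_i)=0$ for all $i$.*

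*Proof.* At a zero of $h_i(u,\cdot)$, take a nonvanishing $\vartheta$-derivative of least order. This gives a multi-index $\gamma_i$ and a coordinate $j_i$ such that
$$\partial_\vartheta^{\gamma_i}h_i(u,\vartheta_i)=0\ne\partial_{\vartheta,j_i}\partial_\vartheta^{\gamma_i}h_i(u,\vartheta_i).$$
For each of the countably many choices of $(\gamma_i,j_i)_{i\le k}$, these conditions define a submanifold of $B\times\mathbb R^{kl}$ of codimension $k$, by the implicit function theorem. Its dimension is $2p+kl-k<kl$, so its projection to $\mathbb R^{kl}$ is null. ∎

Fix a finite union $K\subset O$ of closed cubes whose interior $U$ contains $\Theta$. We record three elementary bounds.

First, for a random vector $Y$ and laws $P,Q$, Cauchy–Schwarz applied to $dP-dQ=(\sqrt{dP}-\sqrt{dQ})(\sqrt{dP}+\sqrt{dQ})$ gives
$$\|\mathbb E_PY-\mathbb E_QY\|\le\sqrt2\,H(P,Q)\big(\|Y\|_{L^2(P)}+\|Y\|_{L^2(Q)}\big).\tag{S2}$$

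Second, $\partial^\beta f_{\theta,n}/f_{\theta,n}$ is a polynomial of degree at most $|\beta|$ in derivatives of $\sum_{t\le n}\ell_t$. Assumption 2 therefore gives
$$\sup_{\theta\in K}\|\partial^\beta f_{\theta,n}/f_{\theta,n}\|_{2,\theta}\le C_\beta n^{|\beta|}.\tag{S3}$$

Third, on a cube, the fundamental theorem of calculus gives $\sup|g|\le C\sum_{\gamma\in\{0,1\}^p}\int|\partial^\gamma g|\,d\theta$. Apply this to $\partial^\beta f_{\theta,n}(x)$, and use (S3) and Cauchy–Schwarz. For every measurable $\xi$, we obtain
$$\int\xi(x)^2\sup_{\theta\in K}|\partial^\beta f_{\theta,n}(x)|\,\nu^n(dx)\le C_{n,\beta}\sup_{\theta\in K}\|\xi\|_{4,\theta}^2 .\tag{S4}$$
Taking $\xi=1$ justifies differentiating integrals of bounded functions against $f_{\theta,n}$.

### A.2 Proof of Theorem 1

**Step 1: Finitely many features control all others.** For $\vartheta=(\omega,\alpha)\in\mathbb R^{(m+1)d+1}$, put
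$$M_{m,\vartheta}(\theta)=\mathrm{Re}\{e^{\mathrm i\alpha}\psi_{\theta,m}(\omega)\},\qquad a_{m,\vartheta}(\theta,\theta')=M_{m,\vartheta}(\theta)-M_{m,\vartheta}(\theta').$$
By Theorem A, the ideal of germs along $K\times K$ generated by all the $a_{m,\vartheta}$ is generated by finitely many of them, say $a_1,\dots,a_J$. Let $m^*$ be the largest number of lags among these. Padding $\omega$ with zeros shows that each $a_j$ has the form $a_{m,\vartheta}$, for every $m\ge m^*$.

Put $A=\sum_ja_j^2$ and $d_*=\sqrt A$. Each $a_{m,\vartheta}$ is a combination of the $a_j$ with coefficients bounded on $K\times K$, so
$$|a_{m,\vartheta}|\le C_{m,\vartheta}\,d_*\quad\text{on }K\times K.\tag{S5}$$
If $A$ vanishes on an open set, it vanishes on the connected set $O\times O$. All parameters in $\Theta$ then give the same law, and every theorem is trivial. We exclude this case.

**Step 2: Charts.** Apply Theorem B to $A$ on $U\times U$. The preimage of $\Theta\times\Theta$ is compact. After rescaling coordinates, we obtain finitely many analytic maps
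$$u\mapsto(\theta(u),\theta'(u)),\qquad B\to U\times U,$$
such that the images of $[-1,1]^{2p}$ cover $\Theta\times\Theta$. In each of these charts,
$$A(\theta(u),\theta'(u))=u^{2\kappa}E(u),\qquad E>0\text{ analytic},\tag{S6}$$
where $\kappa$ depends on the chart. The exponents are even and $E$ is positive because $A\ge0$. In particular, $d_*\asymp|u^\kappa|$ on $[-1,1]^{2p}$.

Let $\mathcal G$ be the vector space of $g\in C^\infty(O)$ for which $g(\theta(u))-g(\theta'(u))$ is divisible in every chart. By (S5), (S6) and Lemma 1, every $M_{m,\vartheta}$ lies in $\mathcal G$.

**Lemma 3.** *There are $r$ and $C$ with the following property. For all $\theta,\theta'\in\Theta$, there are signed measures $\mu_\beta$ on $K$, $|\beta|\le r$, of total variation at most $Cd_*(\theta,\theta')$, such that*
$$g(\theta)-g(\theta')=\sum_{|\beta|\le r}\int_K\partial^\beta g\,d\mu_\beta\qquad\text{for all }g\in\mathcal G.$$

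*Proof.* Write $(\theta,\theta')=(\theta(u),\theta'(u))$ with $u\in[-1,1]^{2p}$ in some chart. Apply Lemma 1 to $h=g\circ\theta(\cdot)-g\circ\theta'(\cdot)$. By the chain rule, $\partial_u^\kappa h$ is a linear combination of derivatives of $g$ of order at most $|\kappa|$, evaluated at points of $K$. The coefficients do not depend on $g$ and are bounded on $[-1,1]^{2p}$. Thus (S1) gives the representation, with total variation at most $C|u^\kappa|\le C'd_*(\theta,\theta')$. ∎

**Step 3: Random features recover the monomial.**

**Lemma 4.** *For $k\ge2p+1$ features with $m\ge m^*$ lags, almost surely $d_*\le C\Delta$ on $\Theta\times\Theta$ for some $C<\infty$.*

*Proof.* In a given chart, write
$$a_{m,\vartheta}(\theta(u),\theta'(u))=u^\kappa\tilde h(u,\vartheta).$$
By (S1) and Assumption 1, $\tilde h$ is jointly analytic. Let $\vartheta^1,\dots,\vartheta^J$ correspond to $a_1,\dots,a_J$. By (S6), $\sum_j\tilde h(u,\vartheta^j)^2=E(u)$ off the coordinate hyperplanes, and hence everywhere by continuity. Therefore $\tilde h(u,\cdot)$ is not identically zero, for any $u$.

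The feature parameters $\vartheta_1,\dots,\vartheta_k$ have a joint density. By Lemma 2, almost surely $\sum_{i\le k}\tilde h(u,\vartheta_i)^2>0$ for all $u\in B$. This sum has a positive minimum on $[-1,1]^{2p}$, so $\Delta\ge c|u^\kappa|\ge c'd_*$ there. There are finitely many charts. ∎

**Step 4: The log-likelihood is divisible.**

**Lemma 5.** *For every $n$ and $\nu^n$-almost every $x$, the function $\theta\mapsto\log f_{\theta,n}(x)$ lies in $\mathcal G$.*

*Proof.* Fix a chart, a coordinate $i$ and an order $l<\kappa_i$. For $u$ with $u_i=0$, consider
$$x\mapsto\partial_{u_i}^l\{f_{\theta(u),n}(x)-f_{\theta'(u),n}(x)\}.$$
By (S4), this is the density of a finite signed measure, whose Fourier transform is
$$\partial_{u_i}^l\{\psi_{\theta(u),n-1}(\omega)-\psi_{\theta'(u),n-1}(\omega)\}.$$
The real and imaginary parts of $\theta\mapsto\psi_{\theta,n-1}(\omega)$ lie in $\mathcal G$, as one sees by taking $\alpha=0$ and $\alpha=-\pi/2$. So the transform is zero, and the density vanishes almost everywhere.

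Apply this to a countable dense set of such $u$, and use continuity in $u$. It follows that $\theta\mapsto f_{\theta,n}(x)$ lies in $\mathcal G$ for almost every $x$. Finally,
$$\log y-\log y'=(y-y')\int_0^1\frac{ds}{sy+(1-s)y'},$$
so the difference of logarithms is a smooth multiple of a divisible function. ∎

**Step 5: Upper bound.** Fix $\theta,\theta'\in\Theta$ and put $r_t=\ell_t(\theta)-\ell_t(\theta')$. By Lemma 5, $\ell_t\in\mathcal G$ almost surely. Lemma 3, Minkowski's inequality and Assumption 2 give
$$\|r_t\|_{4,\theta}+\|r_t\|_{4,\theta'}\le Cd_*(\theta,\theta'),$$
with $C$ independent of $t$.

Let $b_t=\int\sqrt{f_{\theta,t}f_{\theta',t}}\,d\nu^t$, so that $b_0=1$ and $H^2(P_{\theta,n},P_{\theta',n})=1-b_n$. Let $y$ and $y'$ be the conditional densities of $X_t$ given the past under the two parameters. Since $(\sqrt y-\sqrt{y'})^2\le\frac14(y+y')\log^2(y/y')$,
$$b_{t-1}-b_t=\frac12\int\sqrt{f_{\theta,t-1}f_{\theta',t-1}}\,(\sqrt y-\sqrt{y'})^2\,d\nu^t\le\frac18\Big(\mathbb E_\theta[Wr_t^2]+\mathbb E_{\theta'}[W^{-1}r_t^2]\Big),$$
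where $W=(f_{\theta',t-1}/f_{\theta,t-1})^{1/2}$. Now $\mathbb E_\theta W^2=\mathbb E_{\theta'}W^{-2}=1$. By Cauchy–Schwarz, the right side is at most $\frac18(\|r_t\|_{4,\theta}^2+\|r_t\|_{4,\theta'}^2)$. Summing over $t$ gives
$$H^2(P_{\theta,n},P_{\theta',n})\le Cn\,d_*(\theta,\theta')^2.\tag{S7}$$
Together with Lemma 4, this proves (5).

**Step 6: Lower bound.** Let $n>m$, and apply (S2) to $Y=F_n-\frac12\{\Phi(\theta)+\Phi(\theta')\}$. By (4), $\Delta^2\le8H^2(V/n+\Delta^2/4)$. Hence
$$H^2(P_{\theta,n},P_{\theta',n})\ge\frac{n\Delta^2}{8V+2n\Delta^2}.$$

**Step 7: Markov models.** Fix $m\ge m_0$, and in Step 1 use only the functions $a_{m,\vartheta}$ with this $m$. Lemmas 3 and 4 are unchanged, and Lemma 5 holds for $n\le m+1$. This suffices for Step 5, because $\ell_t$ is a difference of log-densities of at most $m_0+1$ consecutive observations.

**Step 8: Kullback–Leibler bound.** Suppose Assumption 4(b) also holds. Regard $D_j(\theta)$ as a function of $j+1$ consecutive observations. Telescoping gives
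$$\Lambda:=\log\frac{f_{\theta,n}}{f_{\theta',n}}(X_{1:n})=\sum_{j=0}^{n-1}\sum_{t=j+1}^ne_j(X_{t-j:t}),\qquad e_j=D_j(\theta)-D_j(\theta').\tag{S8}$$

We first show that the derivatives of $D_j$ also decay. Fix $|\beta|\le r$ and $\theta''\in K$. Consider a difference quotient of $D_j$ of order $\beta$ with small step $\epsilon\le 1$, taken inside a cube of $K$. By Assumption 4(b), its $\|\cdot\|_{2,\theta''}$ norm is at most $C\epsilon^{-r}\rho^j$. By Taylor's formula, stationarity and Assumption 2, it differs from $\partial^\beta D_j$ by at most $C\epsilon$ in that norm. Take $\epsilon$ proportional to $\rho_1^j$, where $\rho_1=\rho^{1/(r+1)}$. This gives
$$\sup_{\theta\in K}\|\partial^\beta D_j(\theta)\|_{2,\theta''}\le C\rho_1^j.$$

By Lemma 5, $D_j\in\mathcal G$ almost surely. Lemma 3 then gives
$$\|e_j\|_{2,\theta''}\le C\rho_1^j\,d_*(\theta,\theta'),\qquad j\ge0.\tag{S9}$$
Bound KL by its symmetrization, and use (S8), (S2), (S7) and (S9):
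$$\mathrm{KL}(P_{\theta,n}\|P_{\theta',n})\le\sum_{j<n}(n-j)(\mathbb E_\theta e_j-\mathbb E_{\theta'}e_j)\le Cn\,d_*^2\sum_{j\ge0}\sqrt{j+1}\,\rho_1^j\le C'n\,d_*^2.\tag{S10}$$
∎

### A.3 Proofs of Theorem 2 and Corollary 1

**Theorem 2.** By (3) and the triangle inequality,
$$\Delta(\hat\theta_n,\theta)\le2\|F_n-\Phi(\theta)\|+2\sup_\Theta\|\hat\Phi_n-\Phi\|+n^{-1/2}.$$
Thus (2) and (4) give
$$\mathbb E_\theta\Delta(\hat\theta_n,\theta)^2\le C/n.\tag{S11}$$
Part (a) follows from (5) at sample size $N$. For (b), convexity bounds the distance by $\mathbb E_\theta\mathrm{TV}(P_{\hat\theta_n,N},P_{\theta,N})$, which is at most $(2\mathbb E_\theta H^2)^{1/2}$. The event in (c) implies $\mathrm{TV}(P_{\hat\theta_n,N},P_{\theta,N})>1/3$, so its probability is at most $18\,\mathbb E_\theta H^2$. ∎

**Corollary 1.** Put
$$\bar w(\epsilon)=\max\{\varrho(\theta,\theta'):\theta,\theta'\in\Theta,\ \Delta(\theta,\theta')\le\epsilon\}.$$
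By (5), $\Delta=0$ implies equal process laws, so $\bar w(\epsilon)\to0$ as $\epsilon\to0$ by compactness. Also $\bar w(\epsilon)>0$ for $\epsilon>0$. Otherwise $\varrho$ would vanish near the diagonal, and hence everywhere by connectedness.

The function $\bar w$ is globally subanalytic. A positive globally subanalytic function of one variable is asymptotic at zero to a constant times a rational power (van den Dries and Miller, 1996). So $\bar w(\epsilon)\asymp\epsilon^{2\gamma}$ for a rational $\gamma>0$.

By (S11), $n^\gamma\varrho(\hat\theta_n,\theta)$ is bounded in probability, uniformly in $\theta$. Conversely, for small $c$, (5) shows that a pair attaining $\bar w(c/\sqrt n)$ has total variation at most $1/3$. Every estimator therefore errs by at least $\bar w(c/\sqrt n)/3$, with probability at least $1/3$, at one of these two parameters. ∎

### A.4 Proof of Theorem 3

Almost surely, every number of lags occurs infinitely often, and the parameters of the features with $j$ lags are dense in $\mathbb R^{(j+1)d}\times(-\pi,\pi)$. Let $F_n^0$ and $\Phi^0$ refer to the first $2p+1$ features with $m^*$ lags. By Lemma 4, almost surely
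$$d_*(\theta,\theta')\le C\|\Phi^0(\theta)-\Phi^0(\theta')\|\quad\text{on }\Theta\times\Theta.\tag{S12}$$
Fix such a draw, and write $T=F_n^{(k)}$. We may take $k$ large enough that $T$ contains $F_n^0$, since $\delta_k=1$ serves for smaller $k$. No constant below depends on $k$.

**Step 1: Approximating each lag.** Define a measure
$$\bar\nu_j(dx)=\sup_{\theta\in K}f_{\theta,j+1}(x)\,\nu^{j+1}(dx).$$
It is finite by (S4), and it is at least $P_{\theta,j+1}$ for every $\theta\in K$.

Let $\mathsf P_{j,k}$ be the orthogonal projection in $L^2(\bar\nu_j)$ onto the span of those $\varphi_i$ with $i\le k$ and $m_i=j$. Suppose $\xi$ is orthogonal to all drawn features with $j$ lags. By density of their parameters and continuity, the measure $\xi\bar\nu_j$ has zero Fourier transform, so $\xi=0$. Hence $\mathsf P_{j,k}\to I$ strongly as $k\to\infty$, and therefore uniformly on compact sets.

By (S4) and Assumption 2, all derivatives of $D_j$ are bounded in $L^2(\bar\nu_j)$, uniformly over $K$. Each map $\theta\mapsto\partial^\beta D_j(\theta)\in L^2(\bar\nu_j)$ is thus Lipschitz on the cubes of $K$, and has compact range. Consequently,
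$$\eta_{j,k}:=\max_{|\beta|\le r}\ \sup_{\theta\in K}\|(I-\mathsf P_{j,k})\partial^\beta D_j(\theta)\|_{L^2(\bar\nu_j)}\longrightarrow0\qquad(k\to\infty).$$
Lemma 3 expresses $e_j$ as a sum of integrals of these derivatives. For all $\theta,\theta'\in\Theta$, it follows that
$$\|(I-\mathsf P_{j,k})e_j\|_{2,\theta'}\le C\eta_{j,k}\,d_*(\theta,\theta').\tag{S13}$$

**Step 2: The log-likelihood ratio is nearly affine in the sketch.** By Assumption 4(a), any square-integrable function $\xi$ of $j+1$ consecutive observations satisfies
$$\mathrm{Var}_{\theta'}\Big(\sum_{t=j+1}^n\xi(X_{t-j:t})\Big)\le C(n-j)(j+1)\|\xi\|_{2,\theta'}^2.\tag{S14}$$
Choose a cutoff $j_0$. Put $\xi_j=(I-\mathsf P_{j,k})e_j$ for $j\le j_0$, and $\xi_j=e_j$ for $j>j_0$. Define
$$S=\Lambda-\sum_{j=0}^{n-1}\sum_{t=j+1}^n\{\xi_j(X_{t-j:t})-\mathbb E_{\theta'}\xi_j\}.$$
By (S8), $S$ is an affine function of $T$. By (S9), (S13) and (S14),
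$$\|\Lambda-S\|_{2,\theta'}\le C\sqrt n\,d_*(\theta,\theta')\Big(\sum_{j\le j_0}\sqrt{j+1}\,\eta_{j,k}+\sum_{j>j_0}\sqrt{j+1}\,\rho_1^j\Big).$$
Choose $j_0\le k$ to minimize the bracket. We obtain numbers $\epsilon_k\to0$, independent of $n$, $\theta$ and $\theta'$, such that
$$\|\Lambda-S\|_{2,\theta'}\le\epsilon_k\sqrt n\,d_*(\theta,\theta').\tag{S15}$$

**Step 3: Approximate sufficiency for a pair.** For $b>0$, put $Z=\exp\{\min(S,b)\}$, a function of $T$. Then
$$|e^\Lambda-Z|\le e^b|\Lambda-S|+e^\Lambda\mathbf 1\{\Lambda>b\}.$$
The last term has $\mathbb E_{\theta'}$-expectation $\mathbb P_\theta(\Lambda>b)$. The negative part of $\Lambda$ has $\mathbb E_\theta$-expectation at most $\mathbb E_\theta e^{-\Lambda}=1$. Hence this probability is at most $(\mathrm{KL}+1)/b$. Conditional expectation is an $L^1$ contraction, so (S10) and (S15) give
$$\tfrac12\mathbb E_{\theta'}\big|e^\Lambda-\mathbb E_{\theta'}[e^\Lambda\mid T]\big|\le\mathbb E_{\theta'}|e^\Lambda-Z|\le e^b\epsilon_k\sqrt n\,d_*+\frac{Cn\,d_*^2+1}{b}.\tag{S16}$$

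**Step 4: Gluing.** Partition $\mathbb R^{2p+1}$ into cubes of side $n^{-1/2}$. For each cube $c$, choose $\theta_c\in\Theta$ to minimize the distance from $\Phi^0(\theta_c)$ to $c$. Given $T$, find the cube $c$ containing $F_n^0$, and draw $\tilde X$ from $P_{\theta_c,n}(\cdot\mid T)$. This rule does not depend on $\theta$. All the laws $P_{\theta,n}$ are equivalent, so the rule is well defined and $\tilde X$ has sketch $T$ almost surely.

Fix $\theta\in\Theta$ and $R\ge1$. Let $\mathcal C$ be the set of cubes meeting the ball of radius $R/\sqrt n$ around $\Phi^0(\theta)$. There are at most $(2R+2)^{2p+1}$ of them. By (4), $F_n^0$ falls outside their union with probability at most $V/R^2$. For $c\in\mathcal C$, the choice of $\theta_c$ gives
$$\|\Phi^0(\theta_c)-\Phi^0(\theta)\|\le(2R+\sqrt{2p+1})/\sqrt n.$$
By (S12), $\sqrt n\,d_*(\theta,\theta_c)\le CR$.

Let $\Lambda_c$ be the log-likelihood ratio of $\theta$ to $\theta_c$. On $\{F_n^0\in c\}$, the laws of $X_{1:n}$ and $\tilde X$ have densities $e^{\Lambda_c}$ and $\mathbb E_{\theta_c}[e^{\Lambda_c}\mid T]$ with respect to $P_{\theta_c,n}$. Summing (S16) over $\mathcal C$, their total variation distance is at most
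$$\frac V{R^2}+C(2R+2)^{2p+1}\Big(e^b\epsilon_kR+\frac{R^2+1}{b}\Big).$$
This bound involves neither $n$ nor $\theta$. Let $\delta_k$ be its infimum over $R\ge1$ and $b>0$. Letting $k\to\infty$, then $b\to\infty$, then $R\to\infty$ shows that $\delta_k\to0$. This proves (a).

**Step 5: Posteriors.** Let $\theta\sim\Pi$, and let $M$ and $\tilde M$ be the marginal laws of $X_{1:n}$ and $\tilde X$. The pair $(\theta,X_{1:n})$ has law $\Pi(d\theta\mid x)M(dx)$. The series $\tilde X$ has sketch $T$ and is independent of $\theta$ given $T$. So $(\theta,\tilde X)$ has law $\Pi(d\theta\mid T(x))\tilde M(dx)$.

By (a), these joint laws are within $\delta_k$ of each other, and so are $M$ and $\tilde M$. Replacing $\tilde M$ by $M$ therefore costs at most another $\delta_k$. The distance between $\Pi(d\theta\mid x)M(dx)$ and $\Pi(d\theta\mid T(x))M(dx)$ is exactly the expectation in (b). ∎

### A.5 Proofs of Proposition 1 and Theorem 4

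**Proposition 1.** By (S3), $|\partial^\beta M_{m,\vartheta}|\le C_\beta(m+1)^{|\beta|}$ on $K$, and likewise on any compact subset of $O$. The series defining $\Phi_i$ thus converges together with all its derivatives. In particular, the sum of its terms with $m\ne m^*$ lies in $\mathcal G$. In a given chart, let $s_i(u)$ be the smooth quotient (S1) for this sum.

Condition on the features with $m\ne m^*$, and put
$$h_i(u,\vartheta)=2^{-m^*}\tilde h(u,\vartheta)+s_i(u),$$
with $\tilde h$ as in Lemma 4 for $m=m^*$. The function $\tilde h(u,\cdot)$ is nonzero and changes sign under $\alpha\mapsto\alpha+\pi$, so it is not constant. Lemma 2 therefore applies to the $h_i$. As in Lemma 4, we get $d_*\le C\Delta$ almost surely, and (5) follows from (S7).

By (S14), each $F_n^{[i,m]}$ has root mean square error at most $C(m+1)/\sqrt n$. Summing with weights $2^{-m}$ gives (4). The proof of Theorem 2 uses only (2)–(5). ∎

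**Theorem 4.** Let $\psi_{\theta,v}$ be the characteristic function of $Q_{\theta,v}$. Carry out Steps 1–3 of Section A.2 with the analytic family
$$M_\vartheta(\theta)=\mathrm{Re}\int_0^1e^{\mathrm i(\alpha+\omega_0v)}\psi_{\theta,v}(\omega)\,dv,\qquad\vartheta=(\omega_0,\omega,\alpha).$$
This gives Lemmas 3 and 4. For $u_i=0$ and $l<\kappa_i$, consider the continuous function
$$v\mapsto\partial_{u_i}^l\{\psi_{\theta(u),v}(\omega)-\psi_{\theta'(u),v}(\omega)\}$$
on $[0,1]$. Its Fourier transform vanishes, so it is zero for every $v$. The proof of Lemma 5 therefore applies to each family $(Q_{\theta,v})_\theta$.

Step 5 with one observation gives $H^2(Q_{\theta,v},Q_{\theta',v})\le Cd_*^2$, uniformly in $v$. Since $H^2$ is subadditive over products, (5) follows. Independence gives $F_n$ variance $O(1/n)$. Its mean is a Riemann sum with error $O(1/n)$, uniformly over $K$. Hence (4) holds, and the proof of Theorem 2 applies. ∎

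### A.6 Proof of Proposition 2

All bounds below are locally uniform in the parameters.

**Hidden Markov models.** Derivative bounds of this kind were studied by Bickel et al. (2002). We give a direct proof.

*Assumptions 1, 3 and 4(a).* Choose $\sigma>1$ with $\sigma^{-1}\le q_\theta\le\sigma$, and define
$$R_\theta\xi(z')=\int\xi(z)\{q_\theta(z,z')-\sigma^{-1}\}\,\zeta(dz).$$
This operator has norm at most $1-\sigma^{-1}$ on $L^1(\zeta)$, and it maps $L^1(\zeta)$ boundedly into the bounded functions. So $I-R_\theta$ is invertible on the bounded functions. The stationary density $\varpi_\theta=\sigma^{-1}(I-R_\theta)^{-1}1$ is therefore analytic, with values in $[\sigma^{-1},\sigma]$.

The function $\psi_{\theta,m}$ is a bounded multilinear expression in $\varpi_\theta$, $q_\theta$ and the emission characteristic functions. This gives Assumption 1.

Since $q_\theta(z,z')\ge\sigma^{-2}\varpi_\theta(z')$, the transition operator contracts mean-zero functions in $L^2(\varpi_\theta\zeta)$ by the factor $\rho=1-\sigma^{-2}$. Conditional independence of the observations gives Assumption 4(a), and hence Assumption 3.

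*Assumption 2.* Let $g_\theta(x\mid z)$ be the emission density and put $G_t=1+\|X_t\|^2$. Then $|\partial^\beta\log g_\theta(X_t\mid z)|\le C_\beta G_t$, and $G_t$ has bounded moments of all orders. Define $v_1=\log\varpi_\theta$ and
$$v_{t+1}(z')=\log\int e^{v_t(z)}g_\theta(X_t\mid z)\,q_\theta(z,z')\,\zeta(dz).\tag{S17}$$
Then
$$\ell_t=\log\int e^{v_t}g_\theta(X_t\mid\cdot)\,d\zeta-\log\int e^{v_t}\,d\zeta.$$

For $\beta\ne0$, the derivative $\partial^\beta\log\int e^h d\zeta$ has two parts. The first is the mean of $\partial^\beta h$ under the probability measure proportional to $e^h\zeta$. The second is a sum of joint cumulants, of order at least two, of lower derivatives of $h$. Each such cumulant is bounded by a constant times the product of the oscillations of its arguments, where $\mathrm{osc}=\sup-\inf$.

The probability measures arising from (S17), one for each $z'$, all dominate $\sigma^{-2}$ times a common probability measure. Averaging against them therefore multiplies oscillations by at most $\rho$. Writing $o_{t,\beta}=\mathrm{osc}\,\partial^\beta v_t$, we obtain
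$$o_{t+1,\beta}\le\rho\,o_{t,\beta}+\mathcal P_\beta,\qquad|\partial^\beta\ell_t|\le o_{t,\beta}+\mathcal P_\beta.$$
Here $\mathcal P_\beta$ is a fixed polynomial in $G_t$ and the $o_{t,\gamma}$ with $0<|\gamma|<|\beta|$. Induction on $|\beta|$, with the inequalities of Hölder and Minkowski, bounds all moments uniformly in $t$. Finally, $|\ell_t|\le CG_t$, because $e^{\ell_t}$ is an average of emission densities.

*Assumption 4(b).* Differentiate (S17) along the segment between two inputs. The same averaging bound shows that each step multiplies the oscillation of their difference by at most $\rho$. The two terms of $D_j$ come from running $j-1$ steps from log-densities whose difference has oscillation at most $4\log\sigma$. Hence $|D_j|\le4\rho^{j-1}\log\sigma$.

**Gaussian time series.** Assumption 1 is immediate. The covariance matrix $\Gamma_t$ of $X_{1:t}$ has eigenvalues bounded above and away from zero, uniformly in $t$.

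We use the conjugation argument of Combes and Thomas (1973). Multiply the $(s,s')$ block of $\Gamma_t$ by $e^{\pm\epsilon(s-s')}$, and let $\theta$ vary in a small complex ball. For small $\epsilon$, this changes $\Gamma_t$ by a small amount in operator norm, uniformly in $t$. The blocks of $\Xi=\Gamma_t^{-1}$ are therefore holomorphic and bounded by $Ce^{-\epsilon|s-s'|}$. By Cauchy's estimates, so are their derivatives.

Put $Y_s=\sum_{s'}\Xi_{ss'}(X_{s'}-\mathbb E_\theta X_{s'})$. All $\theta$-derivatives of $Y_s$ have bounded moments under every $\theta'$. Assumption 2 follows from
$$\ell_t=-\tfrac d2\log(2\pi)+\tfrac12\log\det\Xi_{tt}-\tfrac12Y_t^\top\Xi_{tt}^{-1}Y_t.$$

Now take $t=j+1$. After a time shift, $D_j$ is the log-ratio of the joint density of $(X_1,X_t)$ to the product of its marginals, all conditional on $X_{2:t-1}$. The conditional precision matrix consists of the four corner blocks of $\Xi$. Its eigenvalues are bounded above and away from zero, and its off-diagonal block is $O(e^{-\epsilon j})$. The log-ratio vanishes when that block does, so
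$$|D_j|\le Ce^{-\epsilon j}(1+\|Y_1\|^2+\|Y_t\|^2).$$
This gives Assumption 4(b).

For jointly Gaussian families, the maximal correlation equals the maximal linear correlation (Kolmogorov and Rozanov, 1960). The latter decays exponentially, because the autocovariances do and the spectral density is bounded below. This gives Assumptions 4(a) and 3. ∎

### A.7 Auxiliary result

**Lemma 6.** *Under Assumptions 1 and 3, or under Assumption 5, an approximation satisfying (2) can be computed from $O((\log n)^{8p})$ simulated series of length $n$, for any fixed finite set of features.*

*Proof.* On each cube of $K$, take the tensor Chebyshev grid of degree $L=\lceil\log^2(n+2)\rceil$, which has $J=(L+1)^p$ nodes. At each node, average $F_n$ over $J^3$ independent simulations. Let $\hat\Phi_n$ be the polynomial interpolant on each cube.

The interpolation operator has norm at most $CJ$ for the supremum norm. Since $\Phi$ is analytic near the cube, interpolating its exact values has error at most $Ce^{-cL}$ (Trefethen, 2017). At each node, the mean square error is at most $C/(J^3n)+C/n^2$, where the second term allows for bias. Bounding the maximum over nodes by a sum gives
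$$\mathbb E\sup_\Theta\|\hat\Phi_n-\Phi\|^2\le CJ^3\Big(\frac1{J^3n}+\frac1{n^2}\Big)+Ce^{-2cL}\le\frac{C'}n.$$
Each cube uses $J^4$ simulations. ∎
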